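\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\OO{\mathcal{O}}
\newcommand\XX{\mathcal{X}}
\newcommand\bP{\mathbf{P}}
\newcommand\bB{\mathbf{B}}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\cha{char}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Sl{Sl}

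\begin{document}

\title{The optimal degree for killing ramification over function fields, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best bound, in terms of $m$ and $n$, for the degrees of extensions that make a mod $m$ Galois cohomology class of an $n$-dimensional function field unramified. The greatest common divisor of these degrees always divides $m^n(n!)_m$, where $(n!)_m$ is the part of $n!$ composed of primes dividing $m$. For all $m$ and $n$ there is a class of degree $3$ that attains this bound. We also prove that $2n-1$ radicals suffice to kill ramification, in place of the $n^2$ radicals of Pirutka. The number $2n-1$ is optimal if $n$ is a power of $2$, and is within $\log_2n$ of the optimum for every $n$. As a further application we obtain a Bloch--Gieseker type covering whose degree does not depend on the number of divisors to be divided.
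\end{abstract}

\tableofcontents

\section*{Introduction}

A standard way to bound the index of a Galois cohomology class of a function field is to start by passing to an extension over which the class is unramified. Saltman \cite{Sal} showed that two radicals achieve this for a Brauer class on a surface, and deduced his period-index theorem for $p$-adic curves. So one would like to know how large such an extension has to be for a mod $m$ class in dimension $n$.

In this paper we answer this question. Let $K/k$ be a finitely generated extension of transcendence degree $n$, let $m$ be invertible in $k$, and let $\alpha\in H^q(K,\mu_m^{\otimes j})$. Denote by $\delta(\alpha)$ the greatest common divisor of the degrees of the finite extensions of $K$ over which $\alpha$ is unramified. Our main result (Theorem \ref{tmain}) is that
\[
\delta(\alpha)\quad\text{divides}\quad m^n\prod_{\ell\mid m}\ell^{\,v_\ell(n!)},
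\]
and that for all $m$ and $n$ equality holds for a suitable $K/k$ and a suitable $\alpha\in H^3(K,\Z/m)$. We also consider the version of the question in which only $m$-th roots of elements of $K$ may be adjoined. If $\cha k=0$ or $\mu_m\subset K$, then $2n-1$ such roots are enough, whereas for $m=2$ one may need $n+v_2(n!)$ of them (Theorem \ref{trad}). These two numbers agree when $n$ is a power of $2$.

The first bound valid in all dimensions is due to Pirutka \cite{Pir}: if $\cha k=0$ and $\mu_m\subset K$, then $n^2$ radicals suffice, so that $\delta(\alpha)$ divides $m^{n^2}$. Antieau, Auel, Ingalls, Krashen and Lieblich \cite{AAIKL} reformulated her construction in terms of integer matrices and combined it with Gabber's alterations. Their method needs only $n$ radicals at primes that are large compared with $n$; for $n=3$ it needs three radicals at primes $\ell>3$ and four at $\ell=2,3$. As far as we know, all earlier bounds valid for every $m$ were quadratic in $n$, and no class with $\delta(\alpha)>m^n$ was known. Our theorem shows that the loss at small primes is unavoidable, and that it occurs precisely at the primes $\ell\le n$.

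For the upper bound we encode all the relevant divisors in the Newton polygon of one polynomial of degree at most $n$. We split this polynomial (this accounts for $n!$) and extract $m$-th roots of its roots (this accounts for $m^n$). For the lower bound we work on a generic complete intersection in a product of many projective spaces, where the obstruction is the denominator of $\binom{1/m}{n}$. Integrality of Chern classes was used to bound indices of Brauer classes from below by Kresch \cite{Kre} and Hotchkiss \cite{Hot}, and numbers of the same shape appear in the topological period-index bound of Antieau and Williams \cite{AW}.

The paper is arranged as follows; each section opens with a more detailed outline.

In \S\ref{sprel} we collect the tools: divisors in general position, Newton polygons, a consequence of Gabber's theorem for residues, and a consequence of Nori's theorem for Chow groups. We also prove an integrality lemma for truncated power series.

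In \S\ref{smain} we prove the upper bound for valuations, construct the extremal classes, and deduce the main theorem.

In \S\ref{sappl} we treat radical extensions and coverings that make given divisors divisible.

\begin{notat}
$k$ is an arbitrary field, and $K$ is a finitely generated extension of $k$ of transcendence degree $n\ge1$. We fix an integer $m\ge2$. It is assumed invertible in $k$ whenever cohomology is mentioned, and cohomological degrees $q$ are at least $1$. The letter $\ell$ denotes a prime, $v_\ell$ is the $\ell$-adic valuation, and $(n!)_m=\prod_{\ell\mid m}\ell^{v_\ell(n!)}$.

A \emph{valuation} $v$ of an extension of $k$ is a Krull valuation that is trivial on $k$. We write it additively; $\Gamma_v$, $\OO_v$ and $\kappa(v)$ are its value group, ring and residue field. It is \emph{discrete} if $\Gamma_v=\Z$. A class in $H^q(L,\mu_m^{\otimes j})$ is \emph{unramified} if it is killed by the residue map
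\[
\partial_w:H^q(L,\mu_m^{\otimes j})\to H^{q-1}(\kappa(w),\mu_m^{\otimes (j-1)})
\]
for every discrete valuation $w$ of $L$. The number $\delta(\alpha)$ was defined above.

A \emph{model} of $K$ is an integral projective $k$-scheme $X$ with function field $K$; it need not be normal. We fix a very ample sheaf $\OO(1)$ on it. Every valuation $v$ of an extension of $K$ has a centre $x\in X$. For a non-zero rational section $s$ of a line bundle we put $v(s)=v(s/s_x)$, where $s_x$ generates the bundle at $x$. For a Cartier divisor $D$, $v(D)$ is the value of a local equation of $D$ at $x$.
\end{notat}

\section{Preliminaries: models, residues, and complete intersections}\label{sprel}

This section contains the auxiliary statements.

In \S\ref{sgen} we put the divisors of finitely many functions in general position, without resolving singularities. In \S\ref{snewt} we recall what we need about Newton polygons.

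In \S\ref{sres} we reduce the vanishing of residues to the divisibility of the values of finitely many functions.

The last two subsections serve the lower bound. In \S\ref{snori} we compute the Chow ring of a generic complete intersection, and in \S\ref{sint} we prove the integrality lemma.

\subsection{Divisors in general position}\label{sgen}

\begin{defi}
A finite indexed family of closed subsets of a model of $K$ is \emph{in general position} if, for every $j$, any $j$ of its members meet in dimension at most $n-j$. For $j>n$ this means that they do not meet.
\end{defi}

Part 1 of the next proposition is a form of tropical compactification; see \cite{BG} and \cite{Tev}. We give the proof since we need it over an arbitrary field.

\begin{pr}\label{pgen}
Let $S\subset K^*$ be finite.

1. There exist a model $X$ and effective Cartier divisors $D_1,\dots,D_u$ on $X$, with supports in general position, such that $\dv(g)$ is an integral combination of the $D_\rho$ for every $g\in S$.

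2. For $1\le\rho\le u$ and $1\le j\le n$ there exist integers $c_{\rho j}\ge1$ and non-zero sections
\[
a_{\rho j}\in H^0(X,\OO(D_\rho)(c_{\rho j})),\qquad b_{\rho j}\in H^0(X,\OO(c_{\rho j}))
\]
such that the family formed by all $Z_{\rho0}=\operatorname{Supp}D_\rho$ and all $Z_{\rho j}=\{a_{\rho j}b_{\rho j}=0\}$ is in general position.
\end{pr}

\begin{proof}
1. We enlarge $S=\{g_1,\dots,g_r\}$ so that it generates $K$ over $k$. For a discrete valuation $v$ of $K$ put $v(g)=(v(g_i))_i\in\Z^r$.

For each subset $I\subset\{1,\dots,r\}$ with $n+1$ elements fix a non-zero polynomial relation over $k$ among the $g_i$, $i\in I$. Two of its monomials must have the same value under $v$. So $v(g)$ satisfies one of finitely many non-trivial integral linear equations in the coordinates from $I$. A choice of one such equation for each $I$ defines a subspace of $\R^r$ that surjects onto no $\R^I$, and hence has dimension at most $n$. Thus all the vectors $v(g)$ lie in a finite union of rational subspaces $V$ of dimension at most $n$.

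Choose a smooth projective fan in $\R^r$ in which every $V$ is a union of cones. To get one, take a smooth projective refinement of the fan of a rational hyperplane arrangement that contains the coordinate hyperplanes and cuts out every $V$. Let $X$ be the closure of $\Spec k[g_1^{\pm1},\dots,g_r^{\pm1}]\subset\Gm^r$ in the corresponding toric variety. Let the $D_\rho$ be the restrictions to $X$ of the toric prime divisors. Each $\dv(g_i)$ is an integral combination of them.

Suppose that $x\in X$ lies on exactly $j\ge1$ of the $D_\rho$. Then $x$ belongs to the orbit of a $j$-dimensional cone $\sigma$. Choose a discrete valuation $v$ of $K$ with centre $x$. The vector $v(g)$ lies in the relative interior of $\sigma$. So $\sigma$ is contained in some $V$, and $j\le n$.

It remains to check that $\dim W+j\le n$ for any irreducible closed $W\subset X$ contained in exactly $j$ of the $D_\rho$. We use induction on $\dim W$; the case $\dim W=0$ has just been treated. If $\dim W>0$, then the projective scheme $W$ is not contained in the (affine) orbit of its generic point. So $W$ meets some $D_\rho$ that does not contain it. A component of $W\cap D_\rho$ has dimension $\dim W-1$ and lies in at least $j+1$ of our divisors, and the inductive assumption applies.

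2. We add the sets $Z_{\rho j}$ one at a time. Pick a closed point on every irreducible component of every intersection of sets already chosen, and one on $X$ itself. For large $c$ both $\OO(D_\rho)(c)$ and $\OO(c)$ have sections that vanish at none of these points. The zero set of their product contains none of the components, so general position is preserved.
\end{proof}

\subsection{Newton polygons: reminder}\label{snewt}

Let $w$ be a valuation of an algebraically closed field. Let $R=\sum r_jt^j\in\OO_w[t]$ have $r_0\ne0$ and at least one unit coefficient. We denote by $\nu(R)$ the least $j$ such that $w(r_j)=0$. We denote by $\Sl(R)$ the multiset of the positive values $w(\theta)$, where $\theta$ runs through the roots of $R$. Clearly $\nu(RR')=\nu(R)+\nu(R')$ and $\Sl(RR')=\Sl(R)\sqcup\Sl(R')$.

\begin{lem}\label{lnewt}
1. $w(r_0)$ is the sum of the elements of $\Sl(R)$.

2. $\Sl(R)$ depends only on $r_0,\dots,r_{\nu(R)}$.
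\end{lem}

\begin{proof}
1. By Gauss's lemma, $R=c\prod_{w(\theta)\ge0}(t-\theta)\prod_{w(\theta)<0}(1-t/\theta)$ for a unit $c$. Put $t=0$.

2. Let $\gamma=w(\xi)>0$. We apply the same factorization to $R(\xi t)$ divided by a coefficient of least value, and reduce it modulo the maximal ideal. We find that the number of roots of $R$ of value $\ge\gamma$ is the largest $j$ at which $w(r_j)+j\gamma$ is minimal. This expression equals $\nu(R)\gamma$ for $j=\nu(R)$, and exceeds $\nu(R)\gamma$ for $j>\nu(R)$.
\end{proof}

\subsection{Residues and Gabber's alterations}\label{sres}

\begin{defi}
A finite set $S\subset K^*$ \emph{controls} $\alpha\in H^q(K,\mu_m^{\otimes j})$ if $\partial_w(\alpha_L)=0$ for every finite extension $L/K$ and every discrete valuation $w$ of $L$ such that $w(S)\subset m\Z$.
\end{defi}

We will use the following theorem of Gabber \cite[Theorem 2.1]{IT}. Let $X$ be a model, $Z\subsetneq X$ a closed subset, and $\ell\ne\cha k$. Then there is an alteration $X'\to X$ of degree prime to $\ell$ such that $X'$ is smooth and projective over a finite extension $k'$ of $k$, and the preimage of $Z$ is a strict normal crossings divisor relative to $k'$. This theorem was applied to unramified cohomology one prime at a time in \cite[\S3.4]{Bon}, and we use the same device.

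\begin{pr}\label{pcontr}
Let $\alpha\in H^q(K,\mu_m^{\otimes j})$.

1. If $j=q$, or $\mu_m\subset K$, or $\cha k=0$, then $\alpha$ is controlled by some finite set.

2. In general, for any $\ell\ne\cha k$ there is a finite extension $K_1/K$ of degree prime to $\ell$ such that $\alpha_{K_1}$ is controlled by a finite subset of $K_1^*$.
\end{pr}

\begin{proof}
If $\mu_m\subset K$, the twist is irrelevant, and we may take $j=q$. If $j=q$, then $\alpha$ is a sum of symbols by the norm residue theorem \cite{Voe}. Let $S$ be the set of their entries. When $w(S)\subset m\Z$, each entry is a unit of $\OO_w$ times an $m$-th power, so $\partial_w(\alpha_L)=0$.

In the remaining cases we extend $\alpha$ to a dense open subset of a model, and apply Hironaka's theorem (for assertion 1) or Gabber's theorem (for assertion 2) to its complement. Replacing $K$ and $k$ accordingly, we may assume that $K$ has a smooth model $X$, and that $\alpha$ extends to the complement of a strict normal crossings divisor $D$. Let $S$ consist of local equations of the components of $D$ on a finite open cover of $X$. We check that $S$ controls $\alpha$.

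Let $w(S)\subset m\Z$, and let $x$ be the centre of $w$. Let $t_1,\dots,t_c\in S$ define the components of $D$ through $x$. Choose a neighbourhood $V$ of $x$ on which $D=\{t_1\cdots t_c=0\}$ and $(t_i):V\to\mathbb A^c$ is smooth. Put
\[
V'=V[s_1,\dots,s_c,u_1^{\pm1},\dots,u_c^{\pm1}]/(t_i-u_is_i^m).
\]
This scheme is smooth over $\mathbb A^c\times\Gm^c$. So it is smooth over $k$, and $\{s_1\cdots s_c\ne0\}\cong(V\setminus D)\times\Gm^c$ is a dense open subset of it. The pullback of $\alpha$ has no residues on this subset. Every generic point of $\{s_i=0\}$ lies over a generic point of $\{t_i=0\}$, with ramification index $m$, so the residue there vanishes as well.

By the Bloch--Ogus theorem (see \cite{CHK}), the group $H^q$ of a local ring of $V'$ injects into that of the function field, and its image is the kernel of the residues at the height one primes. Hence $\alpha$ extends uniquely to every local ring of $V'$. On a local ring that contains $K$ this extension is the pullback of $\alpha$.

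Let $\pi$ be a uniformizer of $w$. Putting $s_i=\pi^{w(t_i)/m}$ lifts $\Spec\OO_w\to V$ to $V'$. It follows that $\alpha_L$ comes from $H^q(\OO_w,\mu_m^{\otimes j})$, so $\partial_w(\alpha_L)=0$.
\end{proof}

\subsection{Generic complete intersections}\label{snori}

Let $r\ge2$, and let $\bP=(\PP^n_\C)^r$ with its Segre polarization. Put $h=nr-n$, and let $\bB$ be the affine space $H^0(\bP,\OO(e))^{h}$ for some $e\ge1$. Let $\XX\subset\bP\times\bB$ be the universal zero locus; it is a vector bundle over $\bP$.

We take $e$ large enough for Nori's connectivity theorem (\cite{Nor}; see also \cite[Theorem 8.1]{Voi}). It states that $H^i(\bP\times T,\XX_T;\Q)=0$ for all $i\le2n$ and all complex varieties $T$ that are smooth over the open subset of $\bB$ parametrizing smooth complete intersections. Consequently,
\begin{equation}\label{enori}
H^i(\bP,\Q)\to H^i(\XX_T,\Q)\ \text{ is injective for } i\le 2n \text{ and } T\neq\emptyset.
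\end{equation}

Let $k_0$ be a finitely generated purely transcendental extension of $\C$, and put $k=k_0(\bB)$. Let $X/k$ be the generic fibre of $\XX_{k_0}\to\bB_{k_0}$. It is a smooth projective geometrically integral variety of dimension $n$. Let $y_1,\dots,y_r\in\CH^1(X)$ be the hyperplane classes of the factors of $\bP$.

\begin{pr}\label{pci}
1. $\CH^*(X)=\Z[y_1,\dots,y_r]/(y_1,\dots,y_r)^{n+1}$.

2. The image of $\ch:K_0(X)\to\CH^*(X)\otimes\Q$ is the ring
\[
\Lambda=\Z[x_1,\dots,x_r]/(x_1,\dots,x_r)^{n+1},\qquad x_i=\exp(y_i)-1.
\]

3. Let $Z$ be a smooth projective $k_0$-variety whose closed points all have degree divisible by $N$. Then the image of the push-forward $\CH^*(X\times_kZ_k)\to\CH^*(X)$ lies in $N\cdot\CH^*(X)$.
\end{pr}

\begin{proof}
The scheme $X\times_kZ_k$ is the generic fibre over $\bB_{k_0}$ of a vector bundle on $\bP_{k_0}\times Z$. By homotopy invariance and localization, the pullback
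\[
\CH^*(\bP)\otimes\CH^*(Z)=\CH^*(\bP_{k_0}\times Z)\to\CH^*(X\times_kZ_k)
\]
is surjective. Together with the projection formula this gives assertion 3. For $Z=\Spec k_0$ it shows that the $y_i$ generate the ring $\CH^*(X)$.

Suppose that a form of degree $d\le n$ in the $y_i$ vanishes in $\CH^d(X)$. Then it vanishes in $\CH^d(\XX_T)$ for some dense open subset $T$ of the product of $\bB$ with an affine space. So its class in $H^{2d}(\XX_T,\Q)$ is zero. After shrinking $T$ we can apply (\ref{enori}), which shows that the form is zero. This proves assertion 1.

In the same way $K_0(\bP)\to K_0(X)$ is surjective, and assertion 2 follows.
\end{proof}

\subsection{The integrality lemma}\label{sint}

The first step in the following proof is a Chevalley--Warning argument for prime power moduli, as in \cite{Sch} and \cite{AFK}.

\begin{lem}\label{lint}
Let $b>1$ be a power of $\ell$, let $M=b^n\ell^{v_\ell(n!)}$, and let $r\ge n^2M$. Let $\varepsilon\in\Lambda$ have constant term $d$. Suppose that
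\[
\varepsilon\cdot(1+x_i)^{1/b}\in\Lambda\otimes\Z_{(\ell)}\qquad\text{for all } 1\le i\le r.
\]
Then $M$ divides $d$.
\end{lem}

\begin{proof}
Let $\varepsilon_j$ be the part of $\varepsilon$ of degree $j$ in the $x_i$. We first find a non-zero $c\in\{0,1\}^r$ such that $M$ divides $\varepsilon_j(c)$ for all $1\le j\le n$.

As a function of $z\in\Z$, the residue of $\binom{z-1}{M-1}$ modulo $\ell$ has period $M$. So it equals $1$ if $M\mid z$, and $0$ otherwise. The polynomial
\[
\Phi(c)=\prod_{j=1}^n\binom{\varepsilon_j(c)-1}{M-1}
\]
has degree less than $r$. Therefore $\sum_{c\in\{0,1\}^r}(-1)^{c_1+\dots+c_r}\Phi(c)=0$. Since $\Phi(0)$ is prime to $\ell$, so is $\Phi(c)$ for some $c\ne0$. This $c$ is as required.

Now substitute $x_i=c_it$ for all $i$, and use the assumption for an index with $c_i=1$. The coefficient of $t^n$ gives
\[
d\binom{1/b}{n}+\sum_{j=1}^n\varepsilon_j(c)\binom{1/b}{n-j}\in\Z_{(\ell)}.
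\]
We have $\binom{1/b}{j}=\prod_{0\le i<j}(1-ib)\big/(b^jj!)$, and the numerator is prime to $\ell$. Hence every term of the sum lies in $\Z_{(\ell)}$, whereas $v_\ell\binom{1/b}{n}=-v_\ell(M)$. Thus $M\mid d$.
\end{proof}

\section{Killing ramification}\label{smain}

In \S\ref{sup} we prove the upper bound as a statement on valuations. In \S\ref{slow} we construct the classes that attain it. The main theorem is assembled in \S\ref{sthm}.

\subsection{The valuative form of the upper bound}\label{sup}

Here $m$ may be divisible by the characteristic.

\begin{pr}\label{pup}
For any finite $S\subset K^*$ there is a polynomial $Q\in K[t]$ of degree at most $n$, with $Q(0)=1$, that has the following property. Let $L/K$ be an extension in which $Q$ splits and all its roots are $m$-th powers. Then $w(S)\subset m\Gamma_w$ for every valuation $w$ of $L$.
\end{pr}

\begin{proof}
We use the objects provided by Proposition \ref{pgen}. Let $e$ be a common multiple of $m$ and all the $c_{\rho j}$. Let $s_{\rho0}$ be the canonical section of $\OO(D_\rho)$, and for $1\le j\le n$ put
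\[
s_{\rho j}=a_{\rho j}\,b_{\rho j}^{\,je/c_{\rho j}-1}\in H^0(X,\OO(D_\rho)(je)).
\]
For $0\le j\le n$ the section $s_{\rho j}$ has no zeros outside $Z_{\rho j}$. Fix a non-zero section $h$ of $\OO(1)$, and put
\[
P_\rho(t)=\sum_{j=0}^n\frac{s_{\rho j}}{s_{\rho0}\,h^{je}}\,t^j\in K[t].
\]
We define $Q$ by discarding all terms of degree greater than $n$ in $\prod_\rho P_\rho$.

Let $L$ and $w$ be as in the statement. It suffices to show that $w(D_\rho)\in m\Gamma_w$ for all $\rho$. We extend $w$ to an algebraic closure of $L$; the symbol $\Gamma_w$ still denotes $w(L^*)$. Let $x\in X$ be the centre of $w$. Let $d_\rho$ be a local equation of $D_\rho$ at $x$, let $h_x$ generate $\OO(1)$ at $x$, and put $\xi=(h/h_x)^e$. Note that $\xi$ is an $m$-th power in $K$.

Put $R_\rho(t)=d_\rho P_\rho(\xi t)$. Its coefficient of $t^j$ is the quotient of $s_{\rho j}$ by a generator of $\OO(D_\rho)(je)$ at $x$. So this coefficient belongs to $\OO_{X,x}$, and it is a unit unless $x\in Z_{\rho j}$. The point $x$ lies in at most $n$ of the sets $Z_{\rho j}$ altogether. Hence each $R_\rho$ has a unit coefficient, and for $R=\prod_\rho R_\rho$ we have
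\[
\nu(R)=\sum_\rho\nu(R_\rho)\le n.
\]
The polynomial $R'=(\prod_\rho d_\rho)\,Q(\xi t)$ is obtained from $R$ by discarding the terms of degree greater than $n$. By Lemma \ref{lnewt}(2),
\[
\Sl(R')=\Sl(R)=\bigsqcup_\rho\Sl(R_\rho).
\]
The roots of $R'$ are the $\theta/\xi$, where $\theta$ runs through the roots of $Q$. They are $m$-th powers in $L$, so all elements of this multiset lie in $m\Gamma_w$. Lastly, $R_\rho(0)=d_\rho$. So $w(D_\rho)$ is the sum of the elements of $\Sl(R_\rho)$ by Lemma \ref{lnewt}(1), and it lies in $m\Gamma_w$.
\end{proof}

\subsection{The extremal classes}\label{slow}

We use the setting of \S\ref{snori} with $r=n^2m^nn!$. Let $z_{i0},\dots,z_{in}$ be the coordinates on the $i$-th factor of $\bP$. For $\lambda=(i,a)$, where $1\le i\le r$ and $1\le a\le n$, put $g_\lambda=z_{ia}/z_{i0}$.

Let $s\ge1$, and let $k_0$ be generated over $\C$ by independent variables $u_{\lambda c},u'_{\lambda c}$ for $1\le c\le s$. We identify $\mu_m$ with $\Z/m$, and put $K=k(X)$,
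\[
\tau_\lambda=\sum_{c=1}^s(u_{\lambda c})\cup(u'_{\lambda c})\in H^2(k_0,\Z/m)\subset\Br(k_0),\qquad
\alpha=\sum_\lambda(g_\lambda)\cup\tau_\lambda\in H^3(K,\Z/m).
\]
For integers $e_\lambda$, the class $\sum e_\lambda\tau_\lambda$ is represented by a tensor product of symbol algebras of degrees $m/\gcd(m,e_\lambda)$ in independent variables. Such a product is a division algebra, since it is the central localization of a twisted Laurent polynomial ring, which is a domain. Thus
\begin{equation}\label{eind}
\operatorname{ind}\Bigl(\sum_\lambda e_\lambda\tau_\lambda\Bigr)=\prod_\lambda\bigl(m/\gcd(m,e_\lambda)\bigr)^s.
\end{equation}

\begin{pr}\label{plow}
Let $s$ be sufficiently large in terms of $m$ and $n$. If $\alpha$ is unramified over a finite extension $L/K$, then $m^n(n!)_m$ divides $[L:K]$.
\end{pr}

\begin{proof}
By Hironaka's theorem $L$ has a smooth model $Y$ with a morphism $\pi:Y\to X$ such that all components of all the divisors $\pi^*\dv(z_{ia})$ are smooth. Fix $\ell\mid m$, and put $b=\ell^{v_\ell(m)}$. We call a prime divisor $E\subset Y$ \emph{special} if $\ord_E(g_\lambda)$ is not divisible by $b$ for some $\lambda$. Special divisors are smooth.

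First we prove that for a special $E$ we have
\begin{equation}\label{espec}
\pi_*(E\cdot\gamma)\in\ell^s\,\CH^*(X)\qquad\text{for all }\gamma\in\CH^*(Y).
\end{equation}
Put $\tau=\sum_\lambda\ord_E(g_\lambda)\tau_\lambda\in\Br(k_0)$, and let $Z/k_0$ be a Severi--Brauer variety with this class. By (\ref{eind}) the degrees of the closed points of $Z$ are divisible by $\ell^s$. The residue of $\alpha_L$ along $E$ is $\pm\tau_{k(E)}$, so $\tau_{k(E)}=0$. As $E$ is smooth, $\Br(E)$ injects into $\Br(k(E))$. Hence $\tau$ vanishes at every point of $E$. So every subvariety of $E$ has a rational map to $Z_k$, and is the birational image of a subvariety of $E\times Z_k$. It follows that $\pi_*(E\cdot\gamma)$ is a push-forward from $X\times Z_k$. Now Proposition \ref{pci}(3) gives (\ref{espec}).

Next let $E$ be a prime divisor that is not special. For each $i$, some $z_{ia}$ does not vanish along $E$. So the multiplicity of $E$ in $\pi^*\dv(z_{i0})$ is $\ord_E(z_{i0}/z_{ia})$, which is divisible by $b$. Thus
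\[
\pi^*\dv(z_{i0})=bD_i+D_i',
\]
where $D_i$ is a divisor on $Y$ and $D_i'$ is an integral combination of special divisors.

Put $\varepsilon=\ch(\pi_*[\OO_Y])$, where $\pi_*$ is the push-forward on $K_0$. By Proposition \ref{pci}(2), both $\varepsilon$ and $\ch(\pi_*[\OO(D_i)])$ belong to $\Lambda$. The constant term of $\varepsilon$ is $[L:K]$. The Grothendieck--Riemann--Roch theorem \cite[Theorem 15.2]{Ful} and the projection formula give
\begin{multline*}
\ch(\pi_*[\OO(D_i)])-\varepsilon\cdot\exp(y_i/b)\\
=\exp(y_i/b)\cdot\pi_*\Bigl(\bigl(\exp(-D_i'/b)-1\bigr)\cdot\td(T_Y-\pi^*T_X)\Bigr).
\end{multline*}
Every term under $\pi_*$ is a multiple of $D_i'$. All the denominators on the right hand side divide an integer $N$ that depends only on $m$ and $n$. So by (\ref{espec}) this side lies in $N^{-1}\ell^s\CH^*(X)$.

Since $y_i=\log(1+x_i)$, we have $(n!)^n\CH^*(X)\subset\Lambda$. We require that $s\ge v_\ell(N\cdot(n!)^n)$ for all $\ell\mid m$. Then the right hand side lies in $\Lambda\otimes\Z_{(\ell)}$, and hence so does $\varepsilon\cdot\exp(y_i/b)=\varepsilon\cdot(1+x_i)^{1/b}$, for every $i$. By Lemma \ref{lint}, $b^n\ell^{v_\ell(n!)}$ divides $[L:K]$. This holds for all $\ell\mid m$, which proves the proposition.
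\end{proof}

\subsection{The main result: the optimal bound}\label{sthm}

\begin{theo}\label{tmain}
1. For any $K/k$ of transcendence degree $n$ and any $\alpha\in H^q(K,\mu_m^{\otimes j})$, the number $\delta(\alpha)$ divides $m^n(n!)_m$.

2. Suppose in addition that $j=q$, or $\mu_m\subset K$, or $\cha k=0$. Then there exist an extension $K'/K$ of degree dividing $n!$ and $\theta_1,\dots,\theta_n\in K'^*$ such that $\alpha$ is unramified over $K'(\theta_1^{1/m},\dots,\theta_n^{1/m})$, for any choice of the roots.

3. For all $n\ge1$ and $m\ge2$ there exist a field $k$ finitely generated over $\C$, an extension $K/k$ of transcendence degree $n$, and $\alpha\in H^3(K,\Z/m)$ such that $\delta(\alpha)=m^n(n!)_m$.
\end{theo}

\begin{proof}
Suppose first that $\alpha$ is controlled by a finite set $S$. Take $Q$ as in Proposition \ref{pup}, and let $K'$ be its splitting field; $[K':K]$ divides $n!$. Let $\theta_1,\dots,\theta_n$ be the roots of $Q$, supplemented by $1$'s if $\deg Q<n$. Then $\alpha$ is unramified over any finite extension of $K'$ in which the $\theta_i$ are $m$-th powers. Together with Proposition \ref{pcontr}(1) this proves assertion 2.

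We verify assertion 1 at each prime $\ell$ separately. If $\ell\nmid m$, then $\alpha$ restricts to zero on a Sylow $\ell$-subgroup of the absolute Galois group of $K$. So it vanishes over a finite extension of degree prime to $\ell$, and $\ell\nmid\delta(\alpha)$.

Now let $\ell\mid m$. Take $K_1$ as in Proposition \ref{pcontr}(2), and construct $K'$ and the $\theta_i$ for $\alpha_{K_1}$ as above. The \'etale $K'$-algebra $K'[t_1,\dots,t_n]/(t_i^m-\theta_i)$ has dimension $m^n$. So one of its field factors $L$ satisfies $v_\ell([L:K'])\le v_\ell(m^n)$. The class $\alpha_L$ is unramified, and $v_\ell([L:K])\le v_\ell(m^nn!)$.

Assertion 3 follows from assertion 1 and Proposition \ref{plow}.
\end{proof}

\begin{rema}
1. If every prime $\ell\le n$ divides $m$, then the least degree of an extension that makes the class of assertion 3 unramified is exactly $m^nn!$. For instance, for mod $2$ classes on surfaces the optimal degree is $8$.

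2. A union of controlling sets controls all the corresponding classes. So in assertion 2 a single extension serves any finite collection of classes.

3. The bound is optimal among those that depend only on $m$ and $n$. It may be improved for special $q$ or $k$, as Saltman's theorem on Brauer classes shows. We do not determine the optimum for $q=2$, nor for algebraically closed $k$.
\end{rema}

\section{Applications}\label{sappl}

In \S\ref{srad} we return to Pirutka's formulation, in which only radicals of elements of $K$ are adjoined. The lower bound comes from the main theorem, while the upper one needs an additional construction.

In \S\ref{sbg} we make arbitrarily many Cartier divisors divisible by $m$ on an alteration of bounded degree.

\subsection{Killing ramification by $2n-1$ radicals}\label{srad}

The following lemma sorts a list of functions according to their values, for all valuations at once.

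\begin{lem}\label{lsort}
Let $y_1,\dots,y_M\in K^*$ and $1\le N\le M$. Then there exist $f_1,\dots,f_N\in K^*$ with the following property. If $v$ is a valuation of $K$ such that $v(y_a)<0$ for at most $N$ indices $a$, then each of these negative values equals some $v(f_i)$.
\end{lem}

\begin{proof}
For $0\le i\le N$ let $\Pi_i$ be the projective space over $k$ whose coordinates are indexed by the $i$-element subsets $J\subset\{1,\dots,M\}$. Put $y_J=\prod_{a\in J}y_a$. The vector $y^{(i)}=(y_J)_{|J|=i}$ defines a $K$-point of $\Pi_i$.

Consider the pairs $(A,B)$ of disjoint subsets of $\{1,\dots,M\}$ such that $B\ne\emptyset$ and $|A|+|B|\le N$. Let $T_B$ be the quotient of $\Gm^B$ by the diagonal subgroup. For $|A|\le i\le|A|+|B|$ we define $\varphi_i^{A,B}:T_B\to\Pi_i$ as follows: the $J$-th coordinate of $\varphi^{A,B}_i(\zeta)$ is $\prod_{a\in J\setminus A}\zeta_a$ if $A\subset J\subset A\cup B$, and is $0$ otherwise.

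For $i=1,\dots,N$ in turn, we choose forms $F_i,G_i$ on $\Pi_i$ and $F_i',G_i'$ on $\Pi_{i-1}$, defined over $k$, with $\deg F_i=\deg G_i+1$ and $\deg F'_i=\deg G'_i+1$. For $|A|<i\le|A|+|B|$ put
\[
W_i^{A,B}=(\varphi_i^{A,B})^{-1}\{F_iG_i=0\}\ \cup\ (\varphi_{i-1}^{A,B})^{-1}\{F'_iG'_i=0\}\ \subset\ T_B.
\]
We impose two requirements. First, $F_iG_i$ must not vanish at $y^{(i)}$, and $F_i'G_i'$ must not vanish at $y^{(i-1)}$. Second, $W_i^{A,B}$ must contain no generic point of $\bigcap_{|A|<i'<i}W_{i'}^{A,B}$ (the empty intersection being $T_B$). These requirements ask the forms not to vanish at finitely many points of projective spaces. Over any field, such forms exist in all large degrees.

Since $\dim T_B=|B|-1$, the $|B|$ sets $W_i^{A,B}$ have no common point. We put
\[
f_i=\frac{F_i(y^{(i)})}{G_i(y^{(i)})}\cdot\frac{G_i'(y^{(i-1)})}{F_i'(y^{(i-1)})}.
\]

Let $v$ be as in the statement, and let $\gamma<0$ be one of the $v(y_a)$. Take $A=\{a:v(y_a)<\gamma\}$ and $B=\{a:v(y_a)=\gamma\}$; then $|A|+|B|\le N$. The ratios of the $y_a$ for $a\in B$ are units, and their residues define a point $\zeta\in T_B(\kappa(v))$.

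For $|A|\le i\le|A|+|B|$ the minimum of $v(y_J)$ over $|J|=i$ is
\[
\sigma_i=v(y_A)+(i-|A|)\gamma,
\]
and it is attained exactly when $A\subset J\subset A\cup B$. So the point $y^{(i)}$ reduces to $\varphi_i^{A,B}(\zeta)$. Hence $v(F(y^{(i)}))=\deg F\cdot\sigma_i$ for any form $F$ over $k$ that does not vanish at $\varphi_i^{A,B}(\zeta)$. Now choose $i$ with $|A|<i\le|A|+|B|$ and $\zeta\notin W_i^{A,B}$. Then $v(f_i)=\sigma_i-\sigma_{i-1}=\gamma$.
\end{proof}

\begin{theo}\label{trad}
1. For any finite $S\subset K^*$ there exist $f_1,\dots,f_{2n-1}\in K^*$ such that
\[
v(S)\subset\Z v(f_1)+\dots+\Z v(f_{2n-1})
\]
for every valuation $v$ of $K$.

2. Let $\alpha\in H^q(K,\mu_m^{\otimes j})$, and suppose that $j=q$, or $\mu_m\subset K$, or $\cha k=0$. Then there exist $f_1,\dots,f_{2n-1}\in K^*$ such that $\alpha$ is unramified over $K(f_1^{1/m},\dots,f_{2n-1}^{1/m})$.

3. For every $n$ there exist $K/k$ of transcendence degree $n$ and characteristic $0$, and $\alpha\in H^3(K,\Z/2)$, such that $\alpha$ cannot be made unramified by fewer than $n+v_2(n!)$ square roots. In particular, if $n$ is a power of $2$, then the number $2n-1$ in assertions 1 and 2 cannot be lowered.
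\end{theo}

\begin{proof}
1. We use the objects provided by Proposition \ref{pgen}. Let $t_{\rho0}$ be the canonical section of $\OO(D_\rho)$, and put $t_{\rho j}=a_{\rho j}/b_{\rho j}$ for $1\le j\le n$. Each $t_{\rho j}$ is a rational section of $\OO(D_\rho)$ that generates this bundle outside $Z_{\rho j}$. Put
\[
y_{\rho j}=t_{\rho,j-1}/t_{\rho j}\in K^*\qquad(1\le j\le n).
\]
We apply Lemma \ref{lsort} with $N=2n-1$ to the list of all $y_{\rho j}$ and $y_{\rho j}^{-1}$, supplemented by $1$'s if it is too short.

Let $v$ be a valuation with centre $x$. If $x$ lies on no $D_\rho$, then $v$ vanishes on $S$. Otherwise $x$ lies in at most $n$ of the sets $Z_{\rho j}$, and at least one of these has $j=0$. Now $v(y_{\rho j})\ne0$ only if $x\in Z_{\rho,j-1}\cup Z_{\rho j}$. So this happens for at most $1+2(n-1)=2n-1$ pairs $(\rho,j)$. Each such pair contributes exactly one negative value to our list. By the lemma, all the $v(y_{\rho j})$ lie in $\sum_i\Z v(f_i)$.

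For each $\rho$ there is a $j$ with $0\le j\le n$ and $x\notin Z_{\rho j}$. Then
\[
v(D_\rho)=v(t_{\rho0}/t_{\rho j})=v(y_{\rho1})+\dots+v(y_{\rho j}).
\]
Since $v(S)$ lies in the group generated by the $v(D_\rho)$, the assertion follows.

2. Apply assertion 1 to a set that controls $\alpha$; such a set exists by Proposition \ref{pcontr}(1).

3. Take the class of Theorem \ref{tmain}(3) for $m=2$. Any extension that makes it unramified has degree at least $2^{n+v_2(n!)}$. If $n$ is a power of $2$, then $v_2(n!)=n-1$.
\end{proof}

\begin{rema}
We have $n+v_2(n!)=2n-s_2(n)$, where $s_2(n)$ is the sum of the binary digits of $n$. So the least number of radicals that works for all $m$ in dimension $n$ lies between $2n-s_2(n)$ and $2n-1$. Our results do not determine this number exactly when $n$ is not a power of $2$.
\end{rema}

\subsection{Dividing many divisors at once}\label{sbg}

The covering of Bloch and Gieseker \cite{BlG} makes one line bundle divisible by $m$. Iterating it for several bundles gives a degree that grows with their number. If alterations are allowed, this growth disappears.

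\begin{pr}
Let $X$ be an integral projective $k$-scheme of dimension $n$, and let $D_1,\dots,D_r$ be Cartier divisors on $X$. Then there is an alteration $\pi:Y\to X$ of degree at most $m^nn!$ such that every $\pi^*D_i$ is $m$ times a Cartier divisor.
\end{pr}

\begin{proof}
Let $S\subset k(X)^*$ consist of local equations of the $D_i$ on a finite open cover. Proposition \ref{pup} gives an extension $L/k(X)$ of degree at most $m^nn!$ such that $w(S)\subset m\Gamma_w$ for all valuations $w$ of $L$. So for every $w$ and every $g\in S$ there is an $h\in L^*$ such that $g/h^m$ is a unit of $\OO_w$.

The valuations at which a given function is a unit form an open subset of the Riemann--Zariski space of $L/k$, and this space is quasi-compact. Hence finitely many functions $g/h^m$ suffice for all $w$. Let $Y$ be a normal model of $L$ that maps to $X$, and on which each of these functions defines a morphism to $\PP^1$.

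Every point $y\in Y$ is the centre of some $w$, and those of our functions that are units of $\OO_w$ are units at $y$. So near $y$ each $\pi^*D_i$ has the form $m\dv(h)$. Since $Y$ is normal, the local divisors $\dv(h)$ agree on overlaps, and they define the required Cartier divisor.
\end{proof}

\begin{thebibliography}{AAIKL}

\bibitem[AFK]{AFK} N. Alon, S. Friedland, G. Kalai, Regular subgraphs of almost regular graphs, J. Combin. Theory Ser. B 37 (1984).

\bibitem[AAIKL]{AAIKL} B. Antieau, A. Auel, C. Ingalls, D. Krashen, M. Lieblich, Period-index bounds for arithmetic threefolds, Invent. Math. 216 (2019).

\bibitem[AW]{AW} B. Antieau, B. Williams, The topological period-index conjecture, Math. Res. Lett. 28 (2021).

\bibitem[BG]{BG} R. Bieri, J.R.J. Groves, The geometry of the set of characters induced by valuations, J. Reine Angew. Math. 347 (1984).

\bibitem[BlG]{BlG} S. Bloch, D. Gieseker, The positivity of the Chern classes of an ample vector bundle, Invent. Math. 12 (1971).

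\bibitem[Bon]{Bon} M.V. Bondarko, $\Z[1/p]$-motivic resolution of singularities, Compos. Math. 147 (2011); arXiv:1002.2651.

\bibitem[CHK]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, The Bloch--Ogus--Gabber theorem, in: Algebraic $K$-theory, Fields Inst. Commun. 16, 1997.

\bibitem[Ful]{Ful} W. Fulton, Intersection theory, 2nd ed., Springer, 1998.

\bibitem[Hot]{Hot} J. Hotchkiss, Hodge theory of twisted derived categories and the period-index problem, preprint, 2022.

\bibitem[IT]{IT} L. Illusie, M. Temkin, Expos\'e X. Gabber's modification theorem (log smooth case), Ast\'erisque 363--364 (2014).

\bibitem[Kre]{Kre} A. Kresch, Hodge-theoretic obstruction to the existence of quaternion algebras, Bull. London Math. Soc. 35 (2003).

\bibitem[Nor]{Nor} M.V. Nori, Algebraic cycles and Hodge theoretic connectivity, Invent. Math. 111 (1993).

\bibitem[Pir]{Pir} A. Pirutka, A bound to kill the ramification over function fields, J. Algebra 377 (2013).

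\bibitem[Sal]{Sal} D.J. Saltman, Division algebras over $p$-adic curves, J. Ramanujan Math. Soc. 12 (1997); correction, ibid. 13 (1998).

\bibitem[Sch]{Sch} S.H. Schanuel, An extension of Chevalley's theorem to congruences modulo prime powers, J. Number Theory 6 (1974).

\bibitem[Tev]{Tev} J. Tevelev, Compactifications of subvarieties of tori, Amer. J. Math. 129 (2007).

\bibitem[Voe]{Voe} V. Voevodsky, On motivic cohomology with $\Z/l$-coefficients, Ann. of Math. 174 (2011).

\bibitem[Voi]{Voi} C. Voisin, Hodge theory and complex algebraic geometry II, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
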